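# Space lower bounds for random 3-CNFs from Hall's marriage theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random 3-CNF with $n$ variables and $O(n)$ clauses requires monomial space $\Omega(n)$ in Polynomial Calculus with Resolution and total space $\Omega(n^2)$ in Resolution. We give a short proof of both bounds whose only external ingredient is Hall's marriage theorem. It needs no generalized matchings, cover game or degree bounds, and it applies to every CNF with expansion greater than $1$. Separately, we prove the $(2-\epsilon)$-Hall theorem of Bonacina, Galesi, Huynh and Wollan, with the optimal constant, by applying the marriage theorem twice.

## 1. Introduction

### Previous results

Bonacina, Galesi, Huynh and Wollan [10, Corollary 5.9] proved that, with high probability, a random 3-CNF of constant clause density has two properties:

- Every refutation in Polynomial Calculus with Resolution (PCR) holds $\Omega(n/\log n)$ distinct monomials in memory at some point.
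- Every Resolution refutation holds $\Omega(n/\log n)$ clauses of width $\Omega(n/\log n)$ in memory at some point.

With Bennett and Molloy [7], they removed the logarithms, which is optimal.

The proof in [7, 10] has several stages. A variant of Hall's theorem covers clauses by disjoint short paths, given expansion $2-\epsilon$ with $\epsilon<1/23$. These paths are maintained in a cover game, which requires control of the variables of high degree. The paths are then turned into families of "flippable" assignments. Finally, the general lower-bound theorems of Bonacina and Galesi [9] and of Bonacina, Galesi and Thapen [11] are applied.

Roberts [15] proved the Hall variant with the optimal constant $\epsilon=1/3$, as a case of a more general theorem. Bonacina [8] showed that total space in Resolution is at least quadratic in width. With the width bound of [6], this gives another proof of the total space bound. Galesi, Kołodziejczyk and Thapen [13] simplified Bonacina's proof. They also bounded monomial space below by the square root of width, which gives only $\Omega(\sqrt n)$ here. To my knowledge, the route of [7, 10] is the only previous proof of the linear monomial space bound.

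### Results

A CNF $\varphi$ is an **$(r,\varepsilon)$-expander** if any $k\le r$ of its clauses together contain at least $(1+\varepsilon)k$ variables.

**Theorem 1.** *Let $\varphi$ be an $(r,\varepsilon)$-expander, where $r\ge 8$ and $\varepsilon>0$.*

*(a) Every PCR refutation of $\varphi$, even a semantical one, over any field, has a configuration with more than $\varepsilon r/16$ distinct monomials.*

*(b) Every Resolution refutation of $\varphi$ has a configuration with more than $\varepsilon r/64$ clauses of width more than $\varepsilon r/32$.*

**Theorem 2.** *Fix $\delta>0$. Let $\varphi$ consist of $\Delta n$ independent uniformly random 3-clauses on $n$ variables. Here $\Delta\ge1$ may depend on $n$, provided that $N=n/\Delta^{1+\delta}\to\infty$. With probability $1-o(1)$:*

*(a) every semantical PCR refutation of $\varphi$ has monomial space $\Omega(N)$;*

*(b) every Resolution refutation of $\varphi$ has a configuration with $\Omega(N)$ clauses of width $\Omega(N)$, and so has total space $\Omega(N^2)$.*

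For constant $\Delta$ we have $N=\Theta(n)$. Theorem 2 is then the main theorem of [10], in the optimal form of [7].

### What is new

The main contribution is the proof. One induction, Proposition 3, replaces all the stages above, including the theorems imported from [9, 11].

The induction treats a monomial as a clause and puts it in the same matching problem as the clauses of $\varphi$. Earlier proofs reserve two variables for each clause of $\varphi$, which is what makes 3-CNFs difficult. We reserve two variables only for the clauses that come from monomials. A clause of $\varphi$ needs just one.

As far as I know, Theorem 1(a), with arbitrary expansion above $1$ and no degree condition, is also new as a statement. So is Theorem 2(a) for growing $\Delta$, which matches the clause space bound of Ben-Sasson and Galesi [5].

The Hall variant is no longer needed for the space bounds. Since it is the other principal result of [10], Section 6 gives it a short independent proof.

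### Ideas taken from earlier work

Alekhnovich, Ben-Sasson, Razborov and Wigderson [2] introduced the plan of maintaining a small satisfiable formula that implies the memory. They also introduced shrinking this formula by a Hall-type splitting of the monomials. Restoring expansion by removing a poorly expanding set is the closure technique of [3, 4]. Satisfying clauses through a matching is classical [1]. Considering the first narrow clause that is hard to derive follows [11]. Section 5 is the standard expansion calculation [5, 12].

## 2. Preliminaries

Families of clauses are finite and indexed, so equal clauses may occur several times and are counted separately. We identify a family with its conjunction. We write $V(S)$ for the set of variables of a family $S$, and $v(S)=|V(S)|$. We write $F\models G$ if every Boolean assignment satisfying $F$ satisfies $G$.

A refutation of $\varphi$ is a sequence of memory configurations $M_0=\emptyset,M_1,M_2,\dots$.

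In **Resolution**, a configuration is a set of clauses. A step adds a clause of $\varphi$, adds the resolvent of two clauses in memory, or erases clauses. The last configuration contains the empty clause. The width of a clause is its number of literals. Total space is the largest sum of widths in a configuration.

In **PCR**, a configuration is a set of polynomials in variables $x,\bar x$. A step may add a Boolean axiom $x^2-x$ or $x+\bar x-1$. It may add the monomial encoding a clause of $\varphi$, which vanishes exactly when the clause is true. It may also replace the configuration by a subset of the ideal it generates. This last, *semantical*, rule includes erasure and the usual inferences. The last configuration contains $1$. Monomial space is the largest number of distinct monomials in a configuration.

**Hall's theorem** [14] says that a finite family of sets has distinct representatives if, for every $k$, any $k$ of the sets have at least $k$ elements in their union. It has the following consequence.

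> **(H)** Let $S$ be a family of clauses and $Z$ a set of variables. Suppose that $|V(S')\setminus Z|\ge|S'|$ for all $S'\subseteq S$. Then every assignment can be changed outside $Z$ so as to satisfy $S$.

Indeed, give each clause its own variable outside $Z$, and set that variable to satisfy the clause.

## 3. The main argument

**Proposition 3.** *Let $r,\varepsilon>0$, let $\varphi$ be an $(r,\varepsilon)$-expander, and put $s=\varepsilon r/16$. Let $f_0\equiv1,f_1,\dots,f_T$ be Boolean functions such that, for every $t\ge1$:*

1. *$f_t$ is determined by the truth values of at most $s$ clauses, which may be arbitrary;*
2. *$f_{t-1}\wedge J_t\models f_t$ for some $J_t\subseteq\varphi$ with $|J_t|\le r/4$.*

*Then $f_T$ is satisfiable.*

**Proof.** Call a family $E$ of clauses **sparse** if

$$
v(P\cup Q)\ \ge\ |P|+2|Q|\qquad\text{whenever } P\subseteq\varphi,\ |P|\le r,\ Q\subseteq E .
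$$

We prove the following by induction on $t$.

> There are $I\subseteq\varphi$ with $|I|\le r/4$ and a sparse family $E$ such that $I\cup E\models f_t$.

This suffices, because $I\cup E$ is satisfiable by sparsity and (H) with $Z=\emptyset$. For $t=0$, take $I=E=\emptyset$. The empty family is sparse by expansion.

Suppose that $I,E$ work for $f_{t-1}$. After adding $J_t$ to $I$, we have $|I|\le r/2$ and $I\cup E\models f_t$. Let $W$ be a family of at most $s$ clauses that determines $f_t$. We regard $\varphi$, $E$ and $W$ as disjoint indexed families.

Choose $A\subseteq\varphi$ with $|A|\le r$, $B\subseteq E$ and $C\subseteq W$ to maximize

$$
|A|+|B|+2|C|-v(A\cup B\cup C). \tag{1}
$$

Put $Z=V(A\cup B\cup C)$. We show that the pair

$$
I'=A,\qquad E'=B\cup(W\setminus C)
$$

works for $f_t$.

**The new pair is small.** The empty choice gives the value $0$ in (1), so

$$|Z|\le|A|+|B|+2s.$$

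Sparsity gives $|Z|\ge|A|+2|B|$. Hence $|B|\le2s$ and $|E'|\le3s$. Expansion gives $|Z|\ge(1+\varepsilon)|A|$. Hence $\varepsilon|A|\le4s$, that is, $|A|\le r/4$.

In particular, adding up to $r/2$ clauses to $A$ keeps it admissible in (1). Maximality therefore gives

$$
|V(A_1\cup B_1\cup C_1)\setminus Z|\ \ge\ |A_1|+|B_1|+2|C_1| \tag{2}
$$

for all $A_1\subseteq\varphi\setminus A$ with $|A_1|\le r/2$, all $B_1\subseteq E\setminus B$ and all $C_1\subseteq W\setminus C$.

**The new pair implies $f_t$.** Let $\alpha$ satisfy $I'\cup E'$. By (2) and (H), we can change $\alpha$ outside $Z$ to obtain an assignment $\beta$ satisfying

$$(I\setminus A)\cup(E\setminus B)\cup(W\setminus C).$$

The clauses of $A\cup B$ have all their variables in $Z$, so they remain true. Thus $\beta$ satisfies $I\cup E$, and $f_t(\beta)=1$.

Each clause of $C$ has all its variables in $Z$, so it has the same value under $\alpha$ and $\beta$. Each clause of $W\setminus C$ is true under both. Since $W$ determines $f_t$, we get $f_t(\alpha)=f_t(\beta)=1$.

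**The family $E'$ is sparse.** Let $P\subseteq\varphi$ with $|P|\le r$, and let $Q\subseteq E'$. If $|P|>r/2$, expansion alone gives

$$v(P)\ge|P|+\varepsilon r/2=|P|+8s\ge|P|+2|Q|.$$

If $|P|\le r/2$, count the variables of $P\cup Q$ inside and outside $Z$. Inside $Z$ there are at least $|P\cap A|+2|Q\cap B|$, by sparsity of $E$. Outside $Z$ there are at least $|P\setminus A|+2|Q\setminus B|$, by (2). The sum is $|P|+2|Q|$. ∎

The point of (1) is that an old clause of $E$ has weight $1$ there, although sparsity guarantees it two variables. One variable is enough to satisfy the clause when we discard it. The unused second variable forces $|B|\le 2s$, so old clauses cannot accumulate.

## 4. Proof of Theorem 1

### (a) Monomial space

Evaluate polynomials on Boolean assignments, with $\bar x=1-x$. A monomial $m$ then has value $0$ or $1$, and it has value $0$ exactly when the clause

$$\bigvee_{x\mid m}\neg x\ \vee\ \bigvee_{\bar x\mid m}x$$

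is true.

Suppose that every configuration of a refutation has at most $\varepsilon r/16$ distinct monomials. Let $f_t$ say that all polynomials in $M_t$ vanish. Then $f_0\equiv 1$, and each $f_t$ is determined by at most $\varepsilon r/16$ clauses. Each $f_t$ follows from $f_{t-1}$ and at most one clause of $\varphi$. The last function is unsatisfiable, contradicting Proposition 3. ∎

### (b) Total space

Call a clause *narrow* if its width is at most $\varepsilon r/32$, and *wide* otherwise. Call it *cheap* if it is implied by at most $r/16$ clauses of $\varphi$. Suppose that every configuration of a refutation has at most $\varepsilon r/64$ wide clauses.

The empty clause is narrow, and by expansion and (H) it is not cheap. Let $M_T$ be the first configuration containing a narrow clause $D$ that is not cheap.

**Falsifying $D$ while keeping expansion.** Choose $A\subseteq\varphi$ with $|A|\le r$ to maximize

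$$(1+\varepsilon/2)|A|-v(A\cup\{D\}),$$

and put $Z=V(A\cup\{D\})$. Expansion and comparison with the empty choice give

$$(1+\varepsilon)|A|\ \le\ |Z|\ \le\ (1+\varepsilon/2)|A|+\varepsilon r/32 .$$

So $|A|\le r/16$. Since $D$ is not cheap, some assignment $\rho$ to $Z$ satisfies $A$ and falsifies $D$.

Obtain $\psi$ from $\varphi\setminus A$ by deleting all literals on variables in $Z$. By maximality, every $S\subseteq\varphi\setminus A$ with $|S|\le r/2$ has $|V(S)\setminus Z|\ge(1+\varepsilon/2)|S|$. Thus $\psi$ is an $(r/2,\varepsilon/2)$-expander.

**Applying Proposition 3.** For $t<T$, let $f_t$ be the conjunction of the wide clauses in $M_t$. Let $f_T=D$.

For $1\le t\le T$, the function $f_t$ follows from $f_{t-1}$ and at most $r/8$ clauses of $\varphi$. Indeed, a step adds at most one clause. That clause either belongs to $\varphi$ or follows from two clauses of $M_{t-1}$, each of which is cheap or is a conjunct of $f_{t-1}$.

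Now substitute $\rho$. It satisfies $A$, and every other clause of $\varphi$ is implied by its shortened version in $\psi$. So $f_t|_\rho$ follows from $f_{t-1}|_\rho$ and at most $r/8$ clauses of $\psi$. Also, $f_t|_\rho$ is determined by at most $\varepsilon r/64$ clauses. But $f_0|_\rho\equiv1$ and $f_T|_\rho\equiv0$. This contradicts Proposition 3 for the $(r/2,\varepsilon/2)$-expander $\psi$. ∎

## 5. Proof of Theorem 2

Put $\varepsilon=\delta/(1+\delta)$ and $r=n/(8e^3\Delta)^{1+\delta}$. Then $r=\Theta(N)\to\infty$ and $(r/n)^{1-\varepsilon}=1/(8e^3\Delta)$. By Theorem 1, it suffices to show that $\varphi$ is an $(r,\varepsilon)$-expander with probability $1-o(1)$.

If some $k\le r$ clauses violate expansion, their variables lie in a set of size $q=\lfloor(1+\varepsilon)k\rfloor\le2k\le n$. A random clause has all its variables in a given such set with probability at most $(q/n)^3$. So a violation of size $k$ has probability at most

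$$
\binom{\Delta n}{k}\binom nq\Big(\frac qn\Big)^{3k}
\le\Big(\frac{e\Delta n}{k}\Big)^k e^{2k}\Big(\frac{2k}{n}\Big)^{(2-\varepsilon)k}
\le\Big(4e^3\Delta\Big(\frac kn\Big)^{1-\varepsilon}\Big)^k
=\Big(\frac12\Big(\frac kr\Big)^{1-\varepsilon}\Big)^k .
$$

For $1\le k\le r$, this is at most $k2^{-k}r^{\varepsilon-1}$. The sum over $k$ is at most $2r^{\varepsilon-1}=o(1)$. ∎

This completes the proof of the space lower bounds.

## 6. The $(2-\epsilon)$-Hall theorem

Let $G$ be a finite bipartite graph with parts $L,R$, and write $\Gamma(A)$ for the neighbourhood of $A\subseteq L$. Call $A$ **coverable** if it is covered by vertex-disjoint paths, each with two or four edges and both ends in $R$. Apart from isolated vertices, these path systems are the $(2,4)$-matchings of [10].

**Theorem 4.** *Suppose that every vertex of $L$ has degree at most $3$. Each of the following conditions implies that $L$ is coverable:*

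*(a) $|\Gamma(A)|\ge\frac53|A|$ for every $A\subseteq L$;*

*(b) $|\Gamma(L)|\ge\frac53|L|$, and every proper subset of $L$ is coverable.*

These are Theorems 1.1 and 1.2 of [10], with $\epsilon\le1/3$ in place of $\epsilon<1/23$. The constant $5/3$ is optimal [10, 15]. Part (a) is due to Roberts [15], who analyses the structure of an edge-minimal counterexample. The proof below is a direct construction. The splitting step used for (b) also occurs in [15].

**Proof of (a).** Put three tokens on each vertex of $R$. Apply Hall's theorem to five copies of each vertex of $L$. It lets every $u\in L$ take five tokens from its neighbours, with no token taken twice.

Say that $u$ *owns* a neighbour if it took at least two of that neighbour's tokens. No vertex has two owners. Since $u$ has at most three neighbours, its tokens are split among them as

$$3+2,\qquad 2+2+1,\qquad\text{or}\qquad 3+1+1 .$$

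In the first two cases, join $u$ to the two vertices it owns, and call this path a *hub of capacity 1*. Call each unowned vertex of $R$ a *hub of capacity 2*. In the third case, call $u$ *unfinished*, join it to the one vertex it owns, and call its other two tokens *spare*. The hubs and the edges at unfinished vertices are pairwise vertex-disjoint.

Every spare token lies on a hub, because a vertex of $R$ outside the hubs gave all three tokens to its owner. A hub of capacity $1$ carries at most two spare tokens, and a hub of capacity $2$ carries at most three. In both cases this is at most twice the capacity.

Any $k$ unfinished vertices hold $2k$ spare tokens, so the hubs carrying these tokens have total capacity at least $k$. Apply Hall's theorem again, with each hub repeated according to its capacity. It assigns each unfinished vertex $u$ to a hub carrying one of its spare tokens, without exceeding any capacity. Join $u$ to the vertex on which that token lies.

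Each two-edge hub is extended at most once, at an end, by two edges. Each single-vertex hub receives at most two such extensions. After discarding unused single vertices, we have the required paths. ∎

**Proof of (b).** We may assume $L\ne\emptyset$. The function $\frac53|A|-|\Gamma(A)|$ is zero at $\emptyset$ and at most zero at $L$. So it attains its maximum at some proper subset $A$ of $L$.

By hypothesis $A$ is coverable. Deleting superfluous vertices from the paths, we may take the cover inside $A\cup\Gamma(A)$. By maximality, $|\Gamma(B)\setminus\Gamma(A)|\ge\frac53|B|$ for every $B\subseteq L\setminus A$. So (a) covers $L\setminus A$ in $G-(A\cup\Gamma(A))$. The two covers are disjoint and together cover $L$. ∎

## References

1. R. Aharoni and N. Linial. Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas. *J. Combin. Theory Ser. A* 43 (1986).
2. M. Alekhnovich, E. Ben-Sasson, A. Razborov and A. Wigderson. Space complexity in propositional calculus. *SIAM J. Comput.* 31 (2002), 1184–1211.
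3. M. Alekhnovich, E. Hirsch and D. Itsykson. Exponential lower bounds for the running time of DPLL algorithms on satisfiable formulas. *J. Automated Reasoning* 35 (2005).
4. M. Alekhnovich and A. Razborov. Lower bounds for polynomial calculus: non-binomial case. *Proc. Steklov Inst. Math.* 242 (2003), 18–35.
5. E. Ben-Sasson and N. Galesi. Space complexity of random formulae in resolution. *Random Structures & Algorithms* 23 (2003).
6. E. Ben-Sasson and A. Wigderson. Short proofs are narrow—resolution made simple. *J. ACM* 48 (2001).
7. P. Bennett, I. Bonacina, N. Galesi, T. Huynh, M. Molloy and P. Wollan. Space proof complexity for random 3-CNFs. *Information and Computation* 255 (2017), 165–176. arXiv:1503.01613.
8. I. Bonacina. Total space in Resolution is at least width squared. *ICALP 2016*, LIPIcs 55, 56:1–56:13.
9. I. Bonacina and N. Galesi. A framework for space complexity in algebraic proof systems. *J. ACM* 62(3) (2015).
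10. I. Bonacina, N. Galesi, T. Huynh and P. Wollan. Space proof complexity for random 3-CNFs via a $(2-\epsilon)$-Hall's Theorem. arXiv:1411.1619 (2014).
11. I. Bonacina, N. Galesi and N. Thapen. Total space in resolution. *FOCS 2014*. ECCC TR14-038.
12. V. Chvátal and E. Szemerédi. Many hard examples for resolution. *J. ACM* 35 (1988).
13. N. Galesi, L. Kołodziejczyk and N. Thapen. Polynomial calculus space and resolution width. *Theory of Computing* 21(6) (2025), 1–29.
14. P. Hall. On representatives of subsets. *J. London Math. Soc.* 10 (1935), 26–30.
15. A. Roberts. Tree matchings. arXiv:1612.01694 (2016).
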